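\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Finite determination of embeddings into $\ell_p$-sums:\\ a short proof by overlapping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the $\ell_p$-sum of a nested family of finite-dimensional Banach spaces. Ostrovska and Ostrovskii proved that if the finite subsets of a locally finite metric space embed into $X$ with distortion at most $C$, then the whole space embeds into $X$ with distortion at most $C+\ep$, for every $\ep>0$. We give a short proof, the same for all $1\le p\le\infty$, in which their logarithmic spirals are replaced by linear interpolation between overlapping sums of embeddings. Their other two theorems also receive short proofs: (1) $\ep$ cannot be omitted for $(\oplus_{n=1}^\infty\ell_\infty^n)_p$, $1<p<\infty$; (2) for spaces with no nontrivial cotype, distortion grows by a factor of at most $4+\ep$. We obtain (2) in the stronger form due to Catrina and Ostrovskii, with the factor $3+\ep$ and for all Banach spaces.
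\end{abstract}

\section{Introduction}

To embed an infinite metric space into a Banach space, one often embeds its finite subsets first and then pastes the resulting maps together. This note is about how to do the pasting simply and with little loss of distortion. We begin with the terminology; for background see \cite{Ost13}.

\begin{definition}
A metric space $(A,d)$ is {\it locally finite} if all of its bounded subsets are finite. A map $f$ from $A$ to a Banach space has {\it distortion at most $C$} if, for some $r>0$,
\[
\forall x,y\in A\qquad r\,d(x,y)\le\|f(x)-f(y)\|\le rC\,d(x,y).
\]
\end{definition}

The following notation comes from \cite{OO19}.

\begin{definition}
Let $X$ be a Banach space and $\alpha\ge1$.
\begin{itemize}
\item $D(X)\le\alpha$ means that, for every $C\ge1$, a locally finite metric space embeds into $X$ with distortion at most $\alpha C$ as soon as each of its finite subsets embeds into $X$ with distortion at most $C$.
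\item $D(X)\le\alpha^+$ means that $D(X)\le\alpha+\ep$ for all $\ep>0$.
\item $D(X)=\alpha^+$ means that $D(X)\le\alpha^+$ holds and $D(X)\le\alpha$ fails.
\end{itemize}
\end{definition}

Baudier and Lancien \cite{BL08} bounded $D(X)$ for spaces with no nontrivial cotype, and Ostrovskii \cite{Ost12} showed that one absolute constant bounds $D(X)$ for all $X$. Both proofs use the barycentric gluing of Baudier \cite{Bau07} and give large constants. For $c_0$, Kalton and Lancien \cite{KL08} found the exact value $1^+$. The main result of Ostrovska and Ostrovskii \cite{OO19} gives the same upper bound for a wide class of direct sums. A family $\{X_n\}_{n=1}^\infty$ of Banach spaces is called {\it nested} if each $X_n$ is a proper subspace of $X_{n+1}$, with the induced norm.

\begin{theorem}[{\cite[Theorem 1.9]{OO19}}]\label{T:Above}
For $1\le p\le\infty$ and every nested family $\{X_n\}_{n=1}^\infty$ of finite-dimensional Banach spaces,
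$D\left((\oplus_{n=1}^\infty X_n)_p\right)\le1^+$.
\end{theorem}

The value $p=\infty$ appears in the abstract of \cite{OO19}, while the proof there is written for $p<\infty$. Our proof covers it, for both the $\ell_\infty$-sum and the $c_0$-sum. Taking $X_n=\ell_p^n$ gives:

\begin{corollary}
$D(\ell_p)\le1^+$ for $1\le p<\infty$.
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem \ref{T:Above}. The proof in \cite{OO19} passes from one embedding to the next along an $\ell_p$-version of a logarithmic spiral. It needs different spirals for $p\le2$ and $p>2$, estimates for their derivatives, and a division into cases according to the annuli containing the two points. The later developments of the method, in \cite{COO22} and \cite{CO23}, also rely on curved transitions. The proof below uses only linear interpolation. It has no cases, and neither the pasting formula nor the final bound depends on $p$. The idea is described in Remark \ref{R:Idea}.

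We also reprove the two remaining theorems of \cite{OO19}. The first shows that $1^+$ cannot be replaced by $1$ in Theorem \ref{T:Above}; see \cite{OO19a} for further results of this kind.

\begin{theorem}[{\cite[Theorem 1.12]{OO19}}]\label{T:Below}
If $1<p<\infty$, then $D\left((\oplus_{n=1}^\infty\ell_\infty^n)_p\right)=1^+$.
\end{theorem}

The original example is a union of metric rays in $\ell_\infty$. We show that a star with edges of lengths $1,2,3,\dots$ suffices.

The last theorem of \cite{OO19} states that $D(X)\le4^+$ if $X$ has no nontrivial cotype. It is contained in the following result of Catrina and Ostrovskii, which our pasting lemma yields with little extra work.

\begin{theorem}[\cite{CO23}]\label{T:General}
$D(X)\le3^+$ for every Banach space $X$.
\end{theorem}

Several ingredients are borrowed. Convex combinations of embeddings of growing balls go back to \cite{Bau07,BL08}. The slow logarithmic parameter, and the splitting of $Tx-Ty$ into a main term and an error, are taken from \cite{OO19}; see also \cite{CO23}. A linear relative of the case $p=1$, likewise based on logarithmic cutoffs, is Kalton's almost isometric embedding of a Lipschitz-free space into the $\ell_1$-sum of the free spaces over balls \cite[Proposition 4.3]{Kal04}. Summing over a long interval of indices, so that a shift changes little, is the familiar F{\o}lner device. The use of Ramsey's theorem with a three-term relation in Section \ref{S:General} is due to \cite{CO23}. What this note contributes is the replacement of spirals by overlapping sums, the case-free form of the pasting lemma, and the shorter example for Theorem \ref{T:Below}.

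\section{Proof of Theorem \ref{T:Above}}

\subsection{Pasting by linear interpolation}\label{S:Paste}

Let $(A,d)$ be a locally finite metric space. Fix $O\in A$ and $\delta>0$, and put
\[
|x|=d(x,O),\qquad \tau(x)=\delta\ln(1+|x|),\qquad B_n=\{x\in A:\ \tau(x)<n+1\}
\]
for $n=0,1,\dots$. The sets $B_n$ are finite, contain $O$, and increase to $A$.

\begin{lemma}\label{L:Paste}
Let $X$ be a Banach space, and let $F_n:B_n\to X$, $n\ge0$, be $K$-Lipschitz maps with $F_nO=0$. For $t=n+\theta$, where $0\le\theta<1$, define $F_t=(1-\theta)F_n+\theta F_{n+1}$ on $B_n$. Suppose that
\begin{equation}\label{E:Hyp}
\|F_{\tau(x)}x-F_{\tau(x)}y\|\ge k\,d(x,y)\quad\text{whenever }|y|\le|x|.
\end{equation}
Then the map $Tx=F_{\tau(x)}x$ satisfies
\[
\forall x,y\in A\qquad (k-2K\delta)\,d(x,y)\le\|Tx-Ty\|\le(K+2K\delta)\,d(x,y).
\]
\end{lemma}

\begin{proof}
Assume that $|y|\le|x|$, and let $s=\tau(y)\le t=\tau(x)$. Then
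\[
Tx-Ty=(F_tx-F_ty)+(F_ty-F_sy).
\]
The first term has norm between $k\,d(x,y)$ and $K\,d(x,y)$, by \eqref{E:Hyp} and because $F_t$ is $K$-Lipschitz. As for the second, $u\mapsto F_uy$ is a polygonal path, defined for all $u\ge s$, whose velocities $F_{n+1}y-F_ny$ have norm at most $2K|y|$. Hence
\[
\|F_ty-F_sy\|\le2K|y|\,\delta\ln\frac{1+|x|}{1+|y|}
\le2K\delta\,|y|\,\frac{|x|-|y|}{1+|y|}\le2K\delta\,d(x,y).\qedhere
\]
\end{proof}

\begin{remark}\label{R:Idea}
The midpoint of two disjointly supported unit vectors of $\ell_p$ has norm $2^{1/p-1}$. So for $p>1$, linear interpolation between disjointly supported embeddings loses a fixed factor. The spirals of \cite{OO19} avoid this loss by following the unit sphere. We keep the straight segment and change its endpoints instead: $F_n$ will be a sum of $N$ disjointly supported embeddings, $N-1$ of which also occur in $F_{n+1}$. The interpolation leaves these common summands untouched, and for large $N$ they carry almost all of the norm.
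\end{remark}

\subsection{Overlapping sums}

Let $X=(\oplus_{n=1}^\infty X_n)_p$, with $1/p=0$ if $p=\infty$. Suppose that all finite subsets of $A$ embed into $X$ with distortion at most $C$. Fix $L>C$ and an integer $N>2L+1$, and use the notation of Section \ref{S:Paste} with $\delta=1/N$.

There are maps $E_n:B_n\to X$, $n\ge0$, supported on pairwise disjoint finite sets of coordinates, such that $E_nO=0$ and
\begin{equation}\label{E:En}
\forall x,y\in B_n\qquad d(x,y)\le\|E_nx-E_ny\|\le L\,d(x,y).
\end{equation}
Indeed, embed $B_n$ with distortion at most $C$ and keep only the first $m$ coordinates. Since $B_n$ is finite, the distortion is at most $L$ when $m$ is large. Translate and rescale to get $E_nO=0$ and \eqref{E:En}. Finally, shift the coordinates to the right, past those used by $E_0,\dots,E_{n-1}$. This shift is an isometry because the family is nested.

Now define, on $B_n$,
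\[
F_n=E_n+E_{n+1}+\dots+E_{n+N-1}.
\]
The summands have disjoint supports, so $F_n$ is $K$-Lipschitz with $K=N^{1/p}L$. For $t=n+\theta$,
\[
F_t=(1-\theta)E_n+\bigl(E_{n+1}+\dots+E_{n+N-1}\bigr)+\theta E_{n+N}.
\]
The $N-1$ summands in the middle already give \eqref{E:Hyp} with $k=(N-1)^{1/p}$. Since $k\ge N^{1/p}(1-1/N)$, Lemma \ref{L:Paste} provides an embedding of $A$ into $X$ with distortion at most
\[
\frac{K+2K\delta}{k-2K\delta}\le L\,\frac{N+2}{N-1-2L}.
\]
The right-hand side is as close to $C$ as we wish if $L$ is close to $C$ and $N$ is large. This proves Theorem \ref{T:Above}.\hfill$\Box$

\section{Proof of Theorem \ref{T:Below}}

\begin{proof}
Let $X=(\oplus_{n=1}^\infty\ell_\infty^n)_p$. By Theorem \ref{T:Above}, it remains to show that $D(X)\le1$ fails. Consider the star
\[
A=\{0,1,2,\dots\},\qquad d(i,j)=i+j\quad(i\ne j).
\]
It is locally finite. Each finite subset $B$ embeds isometrically into $\ell_\infty^{|B|}\subset X$ by the Fr\'echet map $x\mapsto(d(x,z))_{z\in B}$.

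Suppose that $f:A\to X$ has distortion $1$. After rescaling and translating, $f$ is an isometry with $f(0)=0$. Write $f(i)=(f_n(i))_{n=1}^\infty$ and $a_i=(\|f_n(i)\|)_{n=1}^\infty\in\ell_p$, so that $\|a_i\|_p=i$. For $1\le i<j$,
\[
i+j=\|f(i)-f(j)\|\le\|a_i+a_j\|_p\le i+j,
\]
so both inequalities are equalities. As $p<\infty$, the first of them gives
\[
\|f_n(i)-f_n(j)\|=\|f_n(i)\|+\|f_n(j)\|\quad\text{for every }n.
\]
The second gives $a_i/i=a_j/j$, by the strict convexity of $\ell_p$.

Fix $n$ with $c:=\|f_n(1)\|>0$. Then $u_i=f_n(i)/(ci)$, $i\ge1$, are unit vectors in $\ell_\infty^n$, and for $i<j$,
\[
i+j=\|iu_i-ju_j\|\le i\,\|u_i-u_j\|+(j-i).
\]
Thus $\|u_i-u_j\|\ge2$ for all $i<j$, which contradicts the compactness of the unit sphere of $\ell_\infty^n$.
\end{proof}

\section{Proof of Theorem \ref{T:General}}\label{S:General}

We use Ramsey's theorem \cite{Ram30} in the following form: if the two-element subsets of an infinite set are colored with two colors, then there is an infinite subset all of whose two-element subsets have the same color.

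\begin{proof}
Suppose that all finite subsets of a locally finite metric space $A$ embed into $X$ with distortion at most $C$. Use the notation of Section \ref{S:Paste} with $0<\delta<1/(6C)$. Choose maps $E_i:B_i\to X$, $i\ge0$, with $E_iO=0$ that satisfy \eqref{E:En} with $C$ in place of $L$. We shall apply Lemma \ref{L:Paste} to a subsequence of them.

Consider $x,y\in A$ with $|y|\le|x|$, and write $\tau(x)=n+\theta$, where $n$ is an integer and $0\le\theta<1$. Call $n$ the {\it level} of $(x,y)$. For $n\le i<j$ put
\[
z_i=E_ix-E_iy,\qquad v_{ij}=(1-\theta)z_i+\theta z_j,
\]
and call $\{i,j\}$ {\it bad} for $(x,y)$ if $\|v_{ij}\|<d(x,y)/3$. For $i<j<l$ we have
\[
v_{ij}+v_{jl}-v_{il}=z_j,\qquad \|z_j\|\ge d(x,y),
\]
so $\{i,j\}$, $\{j,l\}$ and $\{i,l\}$ cannot all be bad. By Ramsey's theorem, every infinite subset of $\{n,n+1,\dots\}$ therefore has an infinite subset containing no pair that is bad for $(x,y)$.

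Only finitely many $(x,y)$ have a given level. Repeating the last step, we get infinite sets $I_0\supset I_1\supset\cdots$ such that $\min I_n\ge n$ and $I_n$ contains no pair that is bad for some $(x,y)$ of level $n$. Pick $i_0<i_1<\cdots$ with $i_n\in I_n$, and let $F_n$ be the restriction of $E_{i_n}$ to $B_n$. Both $i_n$ and $i_{n+1}$ belong to $I_n$, so \eqref{E:Hyp} holds with $k=1/3$. Lemma \ref{L:Paste} with $K=C$ gives an embedding of $A$ into $X$ with distortion at most
\[
3C\,\frac{1+2\delta}{1-6C\delta},
\]
and this bound tends to $3C$ as $\delta\downarrow0$.
\end{proof}

\section{An open problem}

The pasting in Lemma \ref{L:Paste} costs arbitrarily little, so the factor $3$ in Theorem \ref{T:General} comes entirely from the lower estimate \eqref{E:Hyp}. To our knowledge, it is still unknown whether any such factor is needed.

\begin{problem}[{\cite[Problem 5.1]{OO19}}]
Does $D(X)\le1^+$ hold for every Banach space $X$?
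\end{problem}

\end{document}
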